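\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\2}{\mathbf{2}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\IStr}[1]{\mathcal{I}_{\mathrm{Str}}(#1)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[Intervals of strong partial Boolean clones]
{A short proof of the dichotomy for intervals of strong partial Boolean clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"olzel proved that the strong partial clones on $\{0,1\}$ with a prescribed
total part are either finite in number or continuum many, and determined when
each case occurs. We give a short proof that assumes only Post's classification
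of the total Boolean clones. Up to duality, two families of partial functions
settle all the infinite cases. An interpolation argument settles the finite
ones.
\end{abstract}

\maketitle

\section{Introduction}

Write $\2:=\{0,1\}$. An $n$-ary \emph{partial function}, where $n\ge1$, is a map
$f\colon\dom f\to\2$ with $\dom f\subseteq\2^n$. It is \emph{total} if
$\dom f=\2^n$. The composition $f(h_1,\dots,h_n)$ is defined at $x$ exactly when
all $h_i(x)$ are defined and $(h_1(x),\dots,h_n(x))\in\dom f$.

A \emph{partial clone} is a set of partial functions that includes the
projections and is closed under composition. It is \emph{strong} if it is also
closed under restriction to smaller domains, and it is a \emph{clone} if all its
members are total. For a clone $C$, the interval $\IStr{C}$ consists of the
strong partial clones whose total members are exactly the functions in $C$.

We use the following clones. Operations on tuples act coordinatewise, a bar
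denotes complement, $c$ ranges over $\2$, and the index set $I$ may be empty.
\begin{align*}
T_a&:=\{f\mid f(a,\dots,a)=a\}\qquad(a\in\2),\\
M&:=\{f\mid x\le y\text{ implies }f(x)\le f(y)\},\\
S&:=\{f\mid f(\bar x)=\overline{f(x)}\text{ for all }x\},\\
T_{0,2}&:=\{f\mid x\wedge y=(0,\dots,0)\text{ implies }f(x)\wedge f(y)=0\},\\
T_{1,2}&:=\{f\mid x\vee y=(1,\dots,1)\text{ implies }f(x)\vee f(y)=1\},\\
L&:=\textstyle\{\text{functions of the form }c\oplus\bigoplus_{i\in I}x_i\},\\
V&:=\textstyle\{\text{functions of the form }c\vee\bigvee_{i\in I}x_i\},\\
\Lambda&:=\textstyle\{\text{functions of the form }c\wedge\bigwedge_{i\in I}x_i\}.
\end{align*}

The next statement is read off Post's lattice \cite{Post} (see also \cite{Lau}).
It is the only result that we use without proof.

\begin{theorem}[Post]\label{thm:post}
Every clone on $\2$ contains $M\cap T_0\cap T_1$ or $S\cap T_0\cap T_1$, or is
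contained in one of $L$, $V$, $\Lambda$, $T_{0,2}$, $T_{1,2}$.
\end{theorem}

Lau asked how many partial clones, strong or not, have a given total part.
Alekseev and Voronenko \cite{AV} settled many cases, and Couceiro, Haddad,
Sch\"olzel and Waldhauser \cite{CHSW1} completed the answer: the number is finite
for the first kind of clone in Theorem~\ref{thm:post}, and continuum for the
second. Sch\"olzel then showed that strong partial clones alone give the same
dichotomy.

\begin{theorem}[Sch\"olzel \cite{Sch}]\label{thm:main}
Let $C$ be a clone on $\2$. If $M\cap T_0\cap T_1\subseteq C$ or
$S\cap T_0\cap T_1\subseteq C$, then $\IStr{C}$ is finite. In every other case
$|\IStr{C}|=2^{\aleph_0}$.
\end{theorem}

The proof in \cite{Sch} has three separate constructions. For $L$ it quotes an
independence lemma from \cite{AV}. For $T_{0,2}$ and for $\Lambda$ it analyses
two families of relations by means of Romov's definability lemma \cite{Romov}. A
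theory of partial classes and relation pairs carries the results down to
subclones, and two subclones of $L$ need an extra argument. The finite half is
quoted from explicit determinations of the intervals, such as those in
\cite{AV,HS}.

Our purpose is to prove both halves of Theorem~\ref{thm:main} directly. The main
simplification is to look for partial functions that act as \emph{projections}
wherever they are tested. Since projections belong to every clone, one such
family serves a clone and all its subclones at once
(Section~\ref{sec:families}). Section~\ref{sec:LV} treats $L$ and $V$ with a
single family, so by duality $\Lambda$ needs no construction of its own.
Section~\ref{sec:T02} treats $T_{0,2}$. Section~\ref{sec:finite} obtains
finiteness without listing any interval.

Several ingredients come from earlier work. Apart from the choice of parameters,
the functions of Section~\ref{sec:LV} are those used for $L$ in \cite{AV}. The
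graphs of Section~\ref{sec:T02} and their homomorphism property are from
\cite{Sch}. They refine the constructions in \cite{CHSW1,CHR}, and the link
between $T_{0,2}$ and graphs is studied in depth in \cite{CHSW2}. Testing partial
functions on full cubes, as in Lemma~\ref{lem:criterion}, is the idea behind the
weak bases of Schnoor and Schnoor \cite{SS}. The majority step in
Lemma~\ref{lem:local} is the interpolation argument of Baker and Pixley
\cite{BP}.

\section{Further notation}

The constant tuples are denoted by $\0$ and $\1$. The \emph{weight} of a tuple is
its number of ones. A \emph{cube} is a set $\2^k$ with $k\ge1$.

For a clone $C$, a \emph{$C$-map} is a map $g=(g_1,\dots,g_n)\colon\2^k\to\2^n$
with $g_1,\dots,g_n\in C$. We write $f\circ g$ for $f(g_1,\dots,g_n)$. When we
write $g(E)\subseteq D$, it is understood that $g$ maps the cube containing $E$
to the cube containing $D$. The identity of a cube is a $C$-map for every $C$.

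\section{Independent families of partial functions}\label{sec:families}

\begin{definition}\label{def:independent}
Let $B$ be a clone and $P$ an infinite set of positive integers. A family
$(f_p)_{p\in P}$ of partial functions, with domains $D_p$, is
\emph{$B$-independent} if the following hold for every $p\in P$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:new} $f_p$ is not a restriction of a function in $B$.
\item\label{it:proj} Let $E$ be a cube, or let $E=D_q$ with
$q\in P\setminus\{p\}$. If $g$ is a $B$-map with $g(E)\subseteq D_p$, then $f_p$
agrees with a projection on $g(E)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:criterion}
If a $B$-independent family exists, then $|\IStr{C}|=2^{\aleph_0}$ for every
clone $C\subseteq B$.
\end{lemma}

\begin{proof}
There are countably many partial functions, so $|\IStr{C}|\le2^{\aleph_0}$.

Fix $J\subseteq P$. Call the cubes and the sets $D_q$ with $q\in P\setminus J$
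\emph{test sets}. Let $X_J$ consist of the partial functions $f$ with this
property:
\begin{quote}
for every test set $E$ and every $C$-map $g$ with $g(E)\subseteq\dom f$, the
function $f\circ g$ agrees on $E$ with a member of $C$.
\end{quote}
Clearly $X_J$ contains $C$ and is closed under restriction. To check composition,
let $F=f(h_1,\dots,h_n)$ with $f,h_1,\dots,h_n\in X_J$, and let $E$ be a test set
and $g$ a $C$-map with $g(E)\subseteq\dom F$. Each $h_i\circ g$ agrees on $E$
with some $g_i'\in C$. The $C$-map $g':=(g_1',\dots,g_n')$ sends $E$ into
$\dom f$, and $F\circ g=f\circ g'$ on $E$. Since $f\in X_J$, we get $F\in X_J$.
So $X_J$ is a strong partial clone.

Taking the identity for $g$ shows that every total member of $X_J$ lies in $C$,
so $X_J\in\IStr{C}$. By \ref{it:new}, the same choice of $g$ shows that
$f_q\notin X_J$ for $q\in P\setminus J$. For $p\in J$, condition \ref{it:proj}
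says that in every test $f_p\circ g$ agrees on $E$ with a component $g_i\in C$.
Hence $f_p\in X_J$. Thus $J=\{p\in P\mid f_p\in X_J\}$, and $J\mapsto X_J$ is
injective.
\end{proof}

\section{The subclones of $L$ and $V$}\label{sec:LV}

In this section $(B,*)$ is either $(L,\oplus)$ or $(V,\vee)$. For a $B$-map
$g\colon\2^k\to\2^n$ there are tuples $c,a_1,\dots,a_k\in\2^n$ such that
\begin{equation}\label{eq:form}
g(x)=c*a_{i_1}*\dots*a_{i_t},\qquad
\text{where } i_1,\dots,i_t\text{ are the positions of the ones of }x.
\end{equation}
In both cases it follows that
\begin{equation}\label{eq:ternary}
g(x*y*z)=g(x)*g(y)*g(z).
\end{equation}

Let $P$ be an infinite set of integers $\ge4$ so sparse that $q\ge2^{p^2}$
whenever $p<q$ are in $P$. For $p\in P$ put
\[
D_p:=\{x\in\2^{p^2}\mid x\text{ has weight at most }p\}\cup\{\1\}.
\]
Define $f_p$ on $D_p$ by $f_p(\1):=1$ and $f_p(x):=0$ for $x\ne\1$. To show that
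$f_p$ agrees with a projection on a set $Y\subseteq D_p$, it is enough to find a
coordinate that vanishes on $Y\setminus\{\1\}$.

\begin{lemma}\label{lem:LV}
The family $(f_p)_{p\in P}$ is $B$-independent.
\end{lemma}

\begin{proof}
By \eqref{eq:form}, a member of $B$ that vanishes on all tuples of weight at most
$1$ vanishes everywhere. This gives \ref{it:new}. For \ref{it:proj}, let $g$ be a
$B$-map with $g(E)\subseteq D_p$, and put $U:=g(E)\setminus\{\1\}$. All tuples in
$U$ have weight at most $p$. We may assume $U\ne\emptyset$, and we look for a
coordinate that vanishes on $U$.

\emph{Case 1: $E$ is a cube.} For $u,v,w\in U$, the tuple $u*v*w$ lies in $g(E)$
by \eqref{eq:ternary}. Its weight is at most $3p<p^2$, so it lies in $U$. If $*$
is $\vee$, the join of all members of $U$ therefore belongs to $U$, and at most
$p$ coordinates fail to vanish on $U$. If $*$ is $\oplus$, then $U$ is an affine
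subspace. Each coordinate that does not vanish on $U$ then equals $1$ on at least
half of $U$, and counting ones shows that there are at most $2p$ such
coordinates. As $2p<p^2$, some coordinate vanishes on $U$ in either case.

\emph{Case 2: $E=D_q$ with $q<p$.} Here $|U|\le|D_q|<2^{q^2}\le p$. The tuples in
$U$ have fewer than $p^2$ ones altogether, so some coordinate vanishes on $U$.

\emph{Case 3: $E=D_q$ with $q>p$.} Write an arbitrary value of $g$ as
$c*a_{i_1}*\dots*a_{i_t}$, as in \eqref{eq:form}, with $t$ minimal. The $t+1$
initial products
\[
c,\quad c*a_{i_1},\quad\dots,\quad c*a_{i_1}*\dots*a_{i_t}
\]
are distinct, since otherwise a block of factors could be deleted. They lie in
$\2^{p^2}$, so $t<2^{p^2}\le q$. Hence every value of $g$ is already taken on
$D_q$. This means $g(\2^{q^2})=g(D_q)\subseteq D_p$, and Case 1 applies.
\end{proof}

\section{The subclones of $T_{0,2}$}\label{sec:T02}

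Now let $P$ be the set of odd integers $\ge5$. For $p\in P$, let $G_p$ be the
disjoint union of a complete graph $K_p$ and a cycle $Z_p$, each with $p$
vertices. List the independent vertex sets of $G_p$ as $I_1,\dots,I_n$, with
$I_1=\emptyset$. To each vertex $v$ assign the tuple $x^v\in\2^n$ whose $j$-th
entry is $1$ exactly when $v\in I_j$.

Singletons are independent, so these tuples are distinct and nonzero. A pair of
vertices is independent unless it is an edge, so
\begin{equation}\label{eq:edge}
x^u\wedge x^v=\0\iff u\text{ and }v\text{ are adjacent}.
\end{equation}
Put $D_p:=\{x^v\mid v\in G_p\}$. Define $f_p(x^v):=1$ for $v\in Z_p$, and
$f_p(x^v):=0$ for $v\in K_p$.

\begin{lemma}\label{lem:T02}
The family $(f_p)_{p\in P}$ is $T_{0,2}$-independent.
\end{lemma}

\begin{proof}
An edge of $Z_p$ gives two tuples with meet $\0$ on which $f_p$ equals $1$. This
proves \ref{it:new}.

For \ref{it:proj}, let $g$ be a $T_{0,2}$-map with $g(E)\subseteq D_p$. Then
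$x\wedge y=\0$ implies $g(x)\wedge g(y)=\0$. In particular $g(\0)=\0\notin D_p$,
so $E$ is not a cube. Thus $E=D_q$ with $q\ne p$, and by \eqref{eq:edge} the map
$g$ induces a graph homomorphism $G_q\to G_p$.

Since $Z_p$ has no triangle, $K_q$ is mapped injectively into $K_p$. Hence $q<p$.
The connected graph $Z_q$ is mapped into a single component of $G_p$. If this
were $Z_p$, the image would miss a vertex and so lie in a path, which would make
the odd cycle $Z_q$ two-colourable. So all of $G_q$ is mapped into $K_p$.
Therefore $f_p$ vanishes on $g(E)$. So does the first projection, because
$I_1=\emptyset$.
\end{proof}

\section{The finite intervals}\label{sec:finite}

In this section $K$ is either $M\cap T_0\cap T_1$ or $S\cap T_0\cap T_1$. A map
$r\colon\2^n\to\2^n$ is a $K$-map exactly when it fixes $\0$ and $\1$ and
preserves order (in the first case) or commutes with complement (in the second).
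Both clones contain the ternary majority function $\maj$.

\begin{lemma}\label{lem:local}
Let $X\supseteq K$ be a strong partial clone. A partial function $f$ lies in $X$
if and only if all its restrictions to at most $8$ points lie in $X$.
\end{lemma}

\begin{proof}
Necessity holds because $X$ is strong. Conversely, suppose that these
restrictions lie in $X$, and let $D:=\dom f\subseteq\2^n$. We may assume $|D|>8$.
Call $Y\subseteq D$ \emph{good} if some $h\in X$ is defined on all of $D$ and
agrees with $f$ on $Y$. It suffices to prove that $D$ is good, since $f$ is then
a restriction of a member of $X$.

We first show that every pair $\{a,b\}\subseteq D$ is good. This is so whenever
there is a $K$-map $r\colon\2^n\to\2^n$ with
\begin{equation}\label{eq:retract}
r(a)=a,\qquad r(b)=b,\qquad r(D)\subseteq D,\qquad |r(D)|\le8,
\end{equation}
because we can then take $h:=(f|_{r(D)})\circ r$. There are three cases.
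\begin{itemize}
\item \emph{$K=M\cap T_0\cap T_1$, and $a,b$ are incomparable.} Choose $i,j$ with
$a_i<b_i$ and $a_j>b_j$. The members $x_i$, $x_j$, $x_i\wedge x_j$, $x_i\vee x_j$
of $K$ take all four possible pairs of values at $a$ and $b$. One of them serves
as $h$.

\item \emph{$K=M\cap T_0\cap T_1$, and $a,b$ are comparable}, say $a\le b$. Let
$r$ fix $\0$ and $\1$. For any other $x$, put $r(x):=a$ if $x\le a$, and
$r(x):=b$ otherwise. Then $r$ preserves order and satisfies \eqref{eq:retract}.

\item \emph{$K=S\cap T_0\cap T_1$.} Choose $c\in D$, and if possible choose it so
that $\bar c\in D$ as well. Let $r$ fix $\0,\1,a,\bar a,b,\bar b$. Label each
remaining complementary pair as $\{x,\bar x\}$, with $x\in D$ if the pair meets
$D$, and put $r(x):=c$ and $r(\bar x):=\bar c$. Then $r$ commutes with complement
and takes at most $8$ values. If such an $\bar x$ lies in $D$, then so does $x$,
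and hence so does $\bar c$. Thus $r(D)\subseteq D$, and \eqref{eq:retract} holds.
\end{itemize}

Now let $Y\subseteq D$ with $|Y|\ge3$, and assume inductively that all its proper
subsets are good. Choose distinct $y_1,y_2,y_3\in Y$, and let $h_i$ witness that
$Y\setminus\{y_i\}$ is good. At each point of $Y$, at least two of the $h_i$
agree with $f$. So $\maj(h_1,h_2,h_3)\in X$ witnesses that $Y$ is good. By
induction, $D$ is good.
\end{proof}

\begin{theorem}\label{thm:finite}
Only finitely many strong partial clones contain $K$.
\end{theorem}

\begin{proof}
Let $f$ have arity greater than $2^8$ and at most $8$ points in its domain. Then
two coordinates $i\ne j$ coincide throughout $\dom f$. Substituting $x_i$ for
$x_j$ gives a function $f'$ of smaller arity whose domain has the same size. We
recover $f$ from $f'$ by adding $x_j$ as a fictitious variable and restricting.
So $f$ and $f'$ belong to the same strong partial clones.

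Repeating this step and using Lemma~\ref{lem:local}, we see that a strong partial
clone containing $K$ is determined by its members of arity at most $2^8$. There
are only finitely many partial functions of these arities.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C$ contains $M\cap T_0\cap T_1$ or $S\cap T_0\cap T_1$, then so does every
member of $\IStr{C}$, and the interval is finite by Theorem~\ref{thm:finite}.

Otherwise, by Theorem~\ref{thm:post}, $C$ is contained in one of $L$, $V$,
$\Lambda$, $T_{0,2}$, $T_{1,2}$. Interchanging $0$ and $1$ preserves the sizes of
the intervals and turns $\Lambda$ into $V$ and $T_{1,2}$ into $T_{0,2}$. So we
may assume that $C\subseteq B$ with $B\in\{L,V,T_{0,2}\}$. By Lemmas~\ref{lem:LV}
and~\ref{lem:T02} a $B$-independent family exists, and Lemma~\ref{lem:criterion}
gives $|\IStr{C}|=2^{\aleph_0}$.
\end{proof}

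\subsection{Remarks}

In Lemma~\ref{lem:criterion} we have $X_J\subseteq X_{J'}$ exactly when
$J\subseteq J'$. So every infinite interval contains a copy of the ordered set of
all subsets of $\mathbb N$. The bound in Theorem~\ref{thm:finite} is crude, and
the exact sizes of the finite intervals are tabulated in \cite{Sch}. That paper
also asks whether the dichotomy persists on larger finite sets.
Lemma~\ref{lem:criterion} holds there with the same proof, but the rest of our
argument is specific to two elements.

\end{document}
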